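\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\rect}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mis}{mis}
\DeclareMathOperator{\wmis}{wmis}
\DeclareMathOperator{\mhs}{mhs}
\newtheorem{Theo}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\title[Rectangles on a diagonal: hardness from a spanning tree]
{Independent Sets of Rectangles Intersecting a Diagonal:\\
Hardness from a Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Correa, Feuilloley, P\'erez-Lantero and Soto proved that maximum
independent set is NP-hard for axis-parallel rectangles intersecting a
diagonal line, even when each rectangle touches the line at a corner. We
give a one-page proof without variable or clause gadgets: a spanning tree of
a planar graph is placed below the diagonal, and the other edges are placed
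above it. We then revisit the other two principal results of their paper.
We give short proofs that the duality gap of these families lies between 2
and 4. Their quadratic-time algorithm for rectangles that intersect below
the diagonal we do not recover. We prove a cubic bound, give a counterexample
to the lemma behind the quadratic one, and show that any quadratic algorithm
would detect $3k$-cliques in $N$-vertex graphs in time $O(N^{2k+2})$.
\end{abstract}
\maketitle

\section{Introduction}

For a finite family of axis-parallel rectangles, the maximum independent set
problem (MIS) asks for as many pairwise disjoint members as possible, and the
minimum hitting set problem (MHS) asks for as few points as possible that
meet every member. The weighted form of the first problem is denoted WMIS.
The \emph{duality gap} of a class of families is the supremum of the ratio of
the second optimum to the first.

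MIS is NP-hard already for unit squares~\cite{FPT}, and it admits a
constant-factor approximation~\cite{Mitchell}. When all the upper-right
corners lie on a decreasing line, WMIS can be solved in cubic time
\cite{Lubiw,MPT}. Correa, Feuilloley, P\'erez-Lantero and Soto~\cite{CFPS}
showed that hardness returns as soon as rectangles may touch the line from
both sides. Mitchell and Pandit~\cite{MP} later obtained the analogous result
for segments.

As for the duality gap, Wegner's conjectured bound of $2$ for arbitrary
rectangles was recently disproved~\cite{AGRR}, while Zerbib~\cite{Zerbib}
proved that the gap is at most a (large) constant. For rectangles
intersecting a diagonal, Chepoi and Felsner~\cite{CF} placed it between $3/2$
and $6$, and~\cite{CFPS} narrowed the range to $[2,4]$.

\subsection{Notation and classes of rectangle families}

We write $\RR$ for a family of $n$ closed axis-parallel rectangles, and
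$\mis(\RR)$, $\wmis(\RR)$, $\mhs(\RR)$ for the three optima. The diagonal $D$
is the line $y=-x$. For closed intervals $X$ and $Z$, put
\[
 \rect{X}{Z}=\{(x,-z): x\in X,\ z\in Z\}.
\]
This rectangle meets $D$ exactly when $X\cap Z\ne\emptyset$. A point $(x,-z)$
is \emph{below} $D$ if $x\le z$ and \emph{above} $D$ if $x\ge z$.

\begin{Def}[\cite{CFPS}]
A family is \emph{diagonal-intersecting} if all its members meet $D$. Such a
family is \emph{diagonal-lower-intersecting} if any two members that meet
share a point below $D$, and \emph{diagonal-touching} if all the upper-right
corners lie on $D$.
\end{Def}

\subsection{Our results}

Our main contribution, in \S\ref{sec:hard}, is a new proof of the hardness
theorem \cite[Theorem~5]{CFPS} in its full form.\footnote{Numbered references
to~\cite{CFPS} are to the four-author arXiv version.} The original proof
starts from \textsc{Planar 3-SAT}, redraws the formula twice, and uses a
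necklace of squares for each variable and nine rectangles for each clause.
Ours starts from independent set in planar graphs. It uses one rectangle for
each vertex and four for each edge outside a spanning tree, all with explicit
coordinates. The ingredients are classical. Subdividing an edge twice is
Poljak's trick~\cite{Poljak}, applied to geometric graph classes by
Kratochv\'il and Ne\v{s}et\v{r}il~\cite{KN}. The view of a plane graph as a
tree with a noncrossing matching goes back to Mullin~\cite{Mullin}. Trees,
and indeed all outerplanar graphs, are known to have diagonal-touching
representations~\cite{MPT}. The new step is to put the tree and the matching
on opposite sides of $D$.

The other two sections are not needed for that proof. In \S\ref{sec:gap} we
shorten the proofs of the duality gap bounds of~\cite{CFPS}, keeping their
constructions. In \S\ref{sec:alg} we prove their $2$-approximation for WMIS.
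There are two claims in these parts of~\cite{CFPS} that we do \emph{not}
prove: the $O(n^2)$ running time and the lower bound of $2$ on the gap, both
for diagonal-lower-intersecting families. We explain the obstacle in each
case.

\section{NP-hardness of MIS for diagonal-intersecting families}
\label{sec:hard}

\begin{Theo}\label{thm:hard}
MIS is NP-hard for diagonal-intersecting families, even when each rectangle
meets $D$ only in a corner.
\end{Theo}

We use two standard results. It is NP-complete to decide whether a planar
graph has a vertex cover, or equivalently an independent set, of a given
size~\cite{GJS}. A plane embedding of a planar graph can be found in linear
time~\cite{HT}.

For $l\le p\le h$, consider the rectangles
\[
 B(l,p,h)=\rect{[l,p]}{[p,h]},\qquad A(l,p,h)=\rect{[p,h]}{[l,p]} .
\]
The first lies below $D$ and the second above it. Each meets $D$ only in its
corner $(p,-p)$, and we call $p$ its \emph{anchor}. Two rules follow at once.
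\begin{itemize}
\item[(R1)] An $A$ and a $B$ meet if and only if their anchors are equal.
\item[(R2)] Two $A$'s, or two $B$'s, with parameters $(l,p,h)$ and
$(l',p',h')$, where $p<p'$, meet if and only if $l'\le p$ and $p'\le h$.
\end{itemize}
Our parameters will be integers. Replacing every $l$ by $l-\frac13$ and every
$h$ by $h+\frac13$ then changes no intersection, so we may allow rectangles of
width or height zero.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $G$ be a plane graph with independence number $\alpha(G)$. We may assume
that $G$ is connected, since different components can be placed far apart
along $D$. Fix a spanning tree, and let $c$ be the number of edges outside
it.

\smallskip\noindent\textbf{The numbering.}
Replace each of these $c$ edges $uv$ by a path $u,a,b,v$, and call the middle
edge $ab$ a \emph{chord}. The edges that are not chords form a tree $T$, and
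the chords form a matching on leaves of $T$. Root $T$ at a vertex of $G$, walk
once around $T$ in the plane, and name its vertices $1,2,\dots$ in order of
first visit. Let $\pi(v)$ be the parent of $v$, with $\pi(1)=1$. The
descendants of $v$, including $v$ itself, form an interval
$v,v+1,\dots,\lambda(v)$.

No two chords $ab$ and $a'b'$ satisfy $a<a'<b<b'$. Indeed, thicken $T$ to a
disc with the ends of the chords on its boundary, where they appear in
increasing order. The chords are disjoint arcs outside this disc, so by the
Jordan curve theorem their ends cannot alternate.

\smallskip\noindent\textbf{The rectangles.}
Let $\RR$ consist of
\begin{align*}
 &B_v=B(\pi(v),v,\lambda(v)) &&\text{for each vertex $v$ of $T$,}\\
 &A_a=A(a,a,b)\ \text{ and }\ A_b=A(a,b,b) &&\text{for each chord $ab$ with $a<b$.}
\end{align*}
We determine which pairs meet.
\begin{itemize}
\item By (R2), for $u<v$ the rectangles $B_u$ and $B_v$ meet if and only if
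$v\le\lambda(u)$ and $\pi(v)\le u$. The first condition says that $u$ is a
proper ancestor of $v$, and the largest proper ancestor is $\pi(v)$. So they
meet if and only if $u=\pi(v)$.
\item By (R2), for $p<q$ the rectangles $A_p$ and $A_q$ meet if and only if
there are chords $p'q$ and $pq'$ with $p'\le p<q\le q'$. If these chords were
distinct, their ends would alternate. So they meet if and only if $pq$ is a
chord.
\item By (R1), $A_p$ and $B_v$ meet if and only if $p=v$.
\end{itemize}
Hence the intersection graph of $\RR$ is $G$ with each edge $uv$ outside the
spanning tree replaced by the path $B_u,B_a,A_a,A_b,B_b,B_v$. It arises from
$G$ by performing $2c$ times the operation of subdividing an edge twice.

\smallskip\noindent\textbf{The count.}
That operation, which replaces an edge $uv$ by a path $u,a,b,v$, raises the
independence number by exactly one. An old independent set omits $u$ or $v$,
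so it can be extended by $a$ or $b$. Conversely, a new independent set that
contains both $u$ and $v$ avoids $a$ and $b$, and we delete $u$ from it. Any
other contains at most one of $a$ and $b$, and we delete that vertex if it is
present. In both cases an old independent set remains. Therefore
\[
 \mis(\RR)=\alpha(G)+2c ,
\]
and $\RR$ is computed from $G$ in polynomial time.
\end{proof}

For example, a triangle $G$ yields $B(1,1,5)$, $B(1,2,2)$, $A(2,2,5)$,
$A(2,5,5)$, $B(4,5,5)$, $B(3,4,5)$, $B(1,3,5)$, which form a $7$-cycle in this
order. In general the family has linear size. Moreover, no point lies in
three of its rectangles, because every cycle of $G$ has been subdivided.

\section{Duality gap}\label{sec:gap}

A diagonal-lower-intersecting family can be put in the \emph{normal form}
\[
 r=\rect{[l_r,b_r]}{[a_r,d_r]},\qquad l_r\le a_r\le b_r\le d_r .
\]
To do so, given $r=\rect{X}{Z}$, put $l_r=\min X$, $d_r=\max Z$ and
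$[a_r,b_r]=X\cap Z$. This shrinks $r$ but keeps all its points below $D$, so
the intersection graph is unchanged. We call $[a_r,b_r]$ the \emph{core} of
$r$.

\begin{Theo}\label{thm:gap}
A nonempty diagonal-intersecting family satisfies $\mhs\le4\mis-3$. It
satisfies $\mhs\le3\mis-1$ if it is diagonal-lower-intersecting, and
$\mhs\le2\mis-1$ if it is diagonal-touching. For every $k$, some
diagonal-intersecting family has $\mhs\ge2k$ and $\mis\le k+2$.
\end{Theo}

\begin{proof}[Proof of the upper bounds]
Write $r=\rect{X_r}{Z_r}$. As in~\cite{CFPS}, take minimum hitting sets
$p_1<\dots<p_s$ of the intervals $X_r$ and $q_1<\dots<q_t$ of the intervals
$Z_r$. Intervals satisfy $\mhs=\mis$, so $s,t\le\mis(\RR)$. The \emph{cell} of
a real number $\tau$ is $(i,j)$, where $i$ counts the $p$'s that are at most
$\tau$ and $j$ counts the $q$'s that are less than $\tau$. Its \emph{corners}
are those points $(p_{i'},-q_{j'})$ with $i'\in\{i,i+1\}$ and
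$j'\in\{j,j+1\}$ that are defined.

If $\tau\in X_r\cap Z_r$, then $X_r$ contains $p_i$ or $p_{i+1}$, and $Z_r$
contains $q_j$ or $q_{j+1}$. So the corners of the cells hit $\RR$. All cells
lie on one monotone lattice path from $(0,0)$ to $(s,t)$. The first cell has
one corner and each step adds at most two, except that the steps reaching
$i=s$ and $j=t$ add none. This gives at most $2(s+t)-3$ points.

In a diagonal-touching family, $r$ contains the corner $(p_i,-q_{j+1})$ of the
cell of its anchor, and there are at most $s+t-1$ corners of this kind. In a
family in normal form, either the core of $r$ contains some $p_i$, and then
$(p_i,-p_i)\in r$, or $r$ contains the corner of this kind for $\tau=a_r$.
This costs $s$ further points.
\end{proof}

\begin{proof}[Proof of the lower bound]
We use the family of~\cite{CFPS}, where it is credited to Jel\'inek and to
Cibulka et al. For $1\le i\le k$ and $t=6i$, layer $i$ consists of
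\[
 \mathsf U_i=\rect{[t,t+3]}{[0,t+1]},\qquad
 \mathsf D_i=\rect{[t+2,t+5]}{[t,6k+5]},
\]
and their respective mirror images $\mathsf L_i$ and $\mathsf R_i$ in the
diagonal. Among three rectangles with a common point, we may assume by
symmetry that two have type $\mathsf U$ or $\mathsf D$. These must be
$\mathsf U_i$ and $\mathsf D_i$ for one $i$. But their intersection
$\rect{[t+2,t+3]}{[t,t+1]}$ meets no other rectangle. So each point hits at
most two rectangles, and $\mhs\ge2k$.

The only disjoint pairs within layer $i$ are $\{\mathsf U_i,\mathsf R_i\}$ and
$\{\mathsf L_i,\mathsf D_i\}$. For $i<j$, $\mathsf R_i$ meets $\mathsf U_j$
and $\mathsf D_i$ meets $\mathsf L_j$. An independent set therefore contains
each kind of pair in at most one layer, and $\mis\le k+2$.
\end{proof}

In~\cite{CFPS} this family is also said to have a
diagonal-lower-intersecting representation. However,
$\mathsf D_1,\mathsf D_2,\mathsf R_1,\mathsf R_2,\mathsf L_3,\mathsf L_4,
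\mathsf U_3,\mathsf U_4$ induce the cube graph, which Claim~3 of the same
paper excludes from that class. We therefore claim the lower bound of $2$ only
for diagonal-intersecting families.

\section{Algorithms for WMIS}\label{sec:alg}

For rectangles in normal form, disjoint rectangles have disjoint cores, and
\begin{equation}\label{eq:meet}
 \text{if $b_r<a_s$, then $r$ meets $s$ if and only if
 $l_s\le b_r$ and $a_s\le d_r$.}
\end{equation}

\subsection{A cubic algorithm and a 2-approximation}

The recurrence below is Lubiw's~\cite{Lubiw}, with cores in place of anchors.
A cubic algorithm for the larger class of outerstring representations is given
in~\cite{KMPV}.

\begin{Theo}\label{thm:dp}
In time $O(n^3)$, WMIS can be solved on diagonal-lower-intersecting families,
and approximated within a factor of $2$ on diagonal-intersecting families.
\end{Theo}

\begin{proof}
Pass to normal form, and let $W(x,z)$ be the optimum over the rectangles $r$
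with $x<l_r$ and $d_r<z$. We claim that
\[
 W(x,z)=\max\{w_k+W(x,a_k)+W(b_k,z):\ x<l_k,\ d_k<z\},
\]
where the weights $w_k$ are nonnegative and an empty maximum is $0$. By
\eqref{eq:meet}, each term is the weight of an independent set. Conversely,
order a nonempty independent set by its cores. Call a member $k$ \emph{free}
if $d_r<a_k$ for all earlier $r$. The first member is free; let $k$ be the
last free one. If a later $s$ had $l_s\le b_k$, then \eqref{eq:meet} would
give $d_r<a_s$ for every $r$ from $k$ up to the predecessor of $s$. The
members before $k$ have $d_r<a_k<a_s$, so $s$ would be free. Thus all later
$s$ have $l_s>b_k$, which proves the claim. Computing $W(-\infty,\infty)$
takes $O(n^2)$ entries at cost $O(n)$ each.

For the approximation we follow~\cite{CFPS}. The rectangles $\rect{X}{Z}$ with
$\min X\le\min Z$ form a diagonal-lower-intersecting family, since the
upper-left corner of any intersection is below $D$. So do the mirror images of
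the remaining rectangles. Return the heavier of the two optima.
\end{proof}

\subsection{On quadratic time}

The quadratic algorithm of~\cite{CFPS} rests on Lemma~1 of its Section~2. In
the notation used there, the lemma states that
\[
 S_k(i,j)=w_k+\max\{S(i,k),S(k,i)\}+S(k,j).
\]
This identity is false. Take the five pairwise disjoint unit-weight rectangles
\[
 B(1,3,4),\quad B(2,5,6),\quad B(7,8,11),\quad B(9,10,12),\quad B(13,14,15),
\]
numbered in this order, and let $(i,k,j)=(1,4,5)$. Rectangles $2,3,4$ lie in
the harpoon $H_{1,5}$ and none is dominated by $4$, so the left side is $3$.
The harpoon $H_{1,4}$ contains only rectangle $2$, $H_{4,1}$ contains only
rectangle $3$, and $H_{4,5}$ contains none. So the right side is $2$.

The next result suggests that no easy repair exists. Its scheme of three lists
of cliques follows \cite{NP,ABV}.

\begin{Theo}\label{thm:clique}
If WMIS on diagonal-lower-intersecting families can be solved in time
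$O(n^2)$, then for each fixed $k$ a $3k$-clique in an $N$-vertex graph can be
detected in time $O(N^{2k+2})$.
\end{Theo}

\begin{proof}
List the $k$-cliques $K_1,\dots,K_M$ of the graph; we may assume $M\ge1$. Take
three groups of $2N$ consecutive integers, called \emph{slots}, with an unused
integer between successive groups. Pair the second half of group~1 with the
first half of group~2, the second half of group~2 with the first half of
group~3, and the first half of group~1 with the second half of group~3, each
in reverse order. No two pairs alternate. Label the $N$ pairs between any two
groups bijectively with the vertices, and write $t^*$ for the partner of $t$.

For each slot $t$ and $1\le c\le M$, create a rectangle in normal form with
core
\[
 [a,b]=[tM+c,\ (t+1)M+c-1].
\]
This core contains $m_t=(t+1)M$ and lies strictly between $m_{t-1}$ and
$m_{t+1}$. Put $l=a$ and $d=b$, with two exceptions, in which $v$ is the label
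of $\{t,t^*\}$ and we call the rectangle \emph{extended}:
\begin{itemize}
\item if $t<t^*$ and $v\in K_c$, put $d=m_{t^*}$;
\item if $t>t^*$ and $v$ is not adjacent to all of $K_c$, put $l=m_{t^*}$.
\end{itemize}
The weight is $4M$, increased by $c$ in the first slot of a group and
decreased by $c$ in the last. The family is diagonal-lower-intersecting, as
$l\le a$ throughout, and it has $6NM=O(N^{k+1})$ members. We show that
$\wmis\ge24NM$ if and only if the graph has a $3k$-clique.

An independent set has at most one rectangle per slot. To reach weight $24NM$
it must use every slot, say with index $c_t$ in slot $t$. Disjointness of the
cores forces $c_t\le c_{t+1}$ within a group, and the weights then force $c_t$
to be constant on each group.

Conversely, any such choice of three constants has weight $24NM$ and disjoint
cores. By \eqref{eq:meet}, its rectangles in slots $t<u$ meet if and only if
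both are extended and $u^*\le t<u\le t^*$. As pairs do not alternate, the
latter means $u=t^*$. So the choice is independent if and only if the three
chosen cliques are disjoint and completely joined to one another.
\end{proof}

For comparison, the algorithm of Ne\v{s}et\v{r}il and Poljak~\cite{NP} takes
time $N^{\omega k+o(1)}$, where $\omega$ is the matrix multiplication
exponent. Unless $\omega=2$, the bound in Theorem~\ref{thm:clique} would beat
it for all large $k$.

\section{Discussion}

Theorems~\ref{thm:hard} and~\ref{thm:dp} locate the source of hardness. Each
side of the diagonal is solvable in polynomial time, and the two sides
interact only through shared anchors. A tree on one side and a matching on the
other already suffice for NP-hardness. Two questions remain: what is the true
exponent of WMIS on diagonal-lower-intersecting families, and what is the
exact duality gap of each of the three classes?

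\end{document}
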